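# The Optimal Generalization of the Periodic Orbit Dividing Surface in Hamiltonian Systems with Three or More Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

## Abstract

Katsanikas and Wiggins proposed dividing surfaces for $n$ degrees of freedom that avoid the normally hyperbolic invariant manifold and are defined by the positions and at most one momentum. We determine the best dividing surfaces defined by the positions and any prescribed set of bath momenta, for every smooth potential near a nondegenerate index-one saddle. At energy $E$ above the saddle, the least possible relative excess of flux is $CE+O(E^2)$. We compute $C$ and give an explicit quadratic surface that attains it. The lower bound covers competitors of any shape and topology. For generic potentials, all $n-1$ bath momenta are needed to remove recrossing. In configuration space the exact minimizer exists and is unique. For $n\ge3$ it is free of recrossing exactly when it is part of a hyperplane or a round sphere. In particular, the configuration space tori proposed earlier recross for every potential.

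## 1. Introduction

This paper identifies the surface that replaces the periodic orbit dividing surface in $n\ge3$ degrees of freedom, and measures how much it recrosses.

A dividing surface separates reactants from products in an energy surface. Its one-way flux bounds the reactive flux from above, and variational transition state theory minimizes this bound [Wigner, 1937; Keck, 1967]. With two degrees of freedom, the best curve in configuration space is a periodic orbit, and near a saddle its bound is exact [Pechukas & McLafferty, 1973; Pollak & Pechukas, 1978].

With more degrees of freedom, an exact surface can be attached to the normally hyperbolic invariant manifold (NHIM) [Toller et al., 1985; MacKay, 1990; Uzer et al., 2002]. It has locally minimal flux [Waalkens & Wiggins, 2004; MacKay & Strub, 2014], but it requires the NHIM and involves all the bath momenta.

Katsanikas & Wiggins [2021a] instead thicken one periodic orbit into a torus, either in the space of positions and one momentum (first version) or in configuration space (second version). They verify no-recrossing for a quadratic Hamiltonian, after intersecting with the hyperplane through the saddle. The method is developed further in [Katsanikas & Wiggins, 2021b, 2023]. Wiggins [2026] stresses that a periodic orbit has too few dimensions to anchor an exact surface.

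Configuration space surfaces are widely understood to recross in general [Allahem & Bartsch, 2012], and there is a numerical test for this [Mullen et al., 2014]. Optimality conditions are known [Vanden-Eijnden & Tal, 2005], as are perturbative recrossing corrections [Toller et al., 1985; Pollak & Talkner, 1993; Sharia & Henkelman, 2016]. To our knowledge, the following are new: the sharp lower bound over all surfaces that use prescribed momenta, surfaces that attain it, and the existence and uniqueness of the minimizer for $n\ge3$.

Section 2 gives the algorithm and the theorems. Sections 3 and 4 specialize them to two and three degrees of freedom. Section 5 contains the proofs for general $n$, and Section 6 the conclusions.

## 2. The Skeleton of the Algorithm and the Main Results

### 2.1 Hamiltonian model

Put $m=n-1$. In mass-weighted normal coordinates $q=(x,y)\in\mathbb R\times\mathbb R^m$, with momenta $p=(p_x,p_y)$ and $p_y=(p_1,\dots,p_m)$, let

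$$H=\tfrac12|p|^2+V(q),\qquad V=-\tfrac12\lambda^2x^2+\tfrac12\sum_i\omega_i^2y_i^2+V_3+V_4+\cdots .$$

Here $V$ is smooth, $V_d$ is its Taylor term of degree $d$, and $\lambda,\omega_i>0$. Resonances are allowed. The Hamiltonian vector field is $X$.

Fix the bottleneck $U=\{|x|\le\ell,\ |y|\le3\lambda\ell/\omega_{\min}\}$. For small $\ell$ we have $V\ge\frac14\omega_{\min}^2|y|^2-\lambda^2x^2$ on $U$. Hence, for small $\ell$ and then small $E>0$, trajectories can leave $M_E=\{H=E,\ q\in U\}$ only through $x=\pm\ell$, and

$$x\,\partial_xV<0\quad\text{on } M_E\cap\{|x|\ge\sqrt E\}.\tag{1}$$

Let $\mu=\delta(H-E)\,dq\,dp$. Let $N(E)$ be the flux of trajectories that traverse $M_E$ from $x=-\ell$ to $x=\ell$.

We describe a dividing surface by its product side. A *partition* is a measurable function $\chi:M_E\to\{0,1\}$ that equals $0$ near $x=-\ell$ and $1$ near $x=\ell$. Its flux is

$$\Phi(\chi)=\tfrac12\sup\Big\{\int\chi\,X\varphi\,d\mu:\ \varphi\in C_c^1(\operatorname{int}M_E),\ |\varphi|\le1\Big\}.$$

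For a piecewise smooth surface this is the usual one-way flux, because the net flux vanishes. We call $\Phi(\chi)/N-1$ the *excess*. It counts superfluous forward crossings per reactive trajectory.

Let $P\subset\mathbb R^m$ be a subspace of dimension $k$, with orthogonal projection $\Pi$. A function has *type $P$* if it depends only on $(q,\Pi p_y)$. Define

$$\Phi_P(E)=\inf\{\Phi(\chi):\chi\text{ of type }P\},\qquad R_P(E)=\Phi_P(E)/N(E)-1 .$$

The first version of Katsanikas and Wiggins, applied with a bath momentum, corresponds to $k=1$. Their second version corresponds to $P=0$. The NHIM surface has $k=m$ and zero excess.

### 2.2 The algorithm

Put $\varepsilon=\sqrt E$ and replace $(q,p)$ by $\varepsilon(q,p)$. The potential becomes $V_\varepsilon(q)=\varepsilon^{-2}V(\varepsilon q)$, the energy becomes $1$, and ratios of fluxes do not change. Write

$$z=(y,p_y),\qquad h(z)=\tfrac12\sum_i(p_i^2+\omega_i^2y_i^2),\qquad\Sigma=\{h=1\}.$$

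Let $X_0$ be the Hamiltonian vector field of $h$, and let $L=\lambda^2-X_0^2$. The operator $L$ preserves the degree of homogeneous polynomials. It is invertible on polynomials, because $X_0$ has imaginary eigenvalues.

In the variables $(\omega_iy_i,p_i)$, the set $\Sigma$ is a round sphere. We write $\langle\cdot\rangle$ for the mean over $\Sigma$, and $\mathbb E_P$ for the conditional mean given $(y,\Pi p_y)$.

1. Choose $P$ and set $j=1$.
2. Put $f=x-\sum_{i<j}\varepsilon^ig_i(z)$. Parametrize the equator $\{H=1,\ f=Xf=0\}$ by the radial projection of $z$ to $\Sigma$. Let $F_j$ be the coefficient of $\varepsilon^j$ in $-X^2f$ on this equator. It is a polynomial, and $F_1=\partial_xV_3(0,y)$.
3. Solve the finite linear system $\mathbb E_P(Lg_j-F_j)=0$ for a polynomial $g_j(y,\Pi p_y)$.
4. Put $u_j=L^{-1}F_j-g_j$. If $u_j=0$ on $\Sigma$, increase $j$ and return to step 2. Otherwise stop.

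The surface produced at stage $j$ is $x=\sum_{i\le j}\varepsilon^ig_i$.

*Dimensionality and Topology:* this surface is a small perturbation of $\{x=0\}$ in the energy surface. It is therefore a $(2n-2)$-sphere that separates reactants from products.

The first stage has a closed form. Define

$$c_{ij}=\partial_x\partial_{y_i}\partial_{y_j}V(0),\quad s_{ij}=\lambda^2+\omega_i^2+\omega_j^2,\quad W_{ij}=s_{ij}-\frac{4\omega_i^2\omega_j^2}{s_{ij}}>0,\quad B_{ij}=\frac{c_{ij}}{s_{ij}W_{ij}},$$

and

$$C_P=\frac1n\min_{\beta,Q}\ \sum_{i,j}W_{ij}\,(B_{ij}-\beta\delta_{ij}-Q_{ij})^2.\tag{2}$$

The minimum is over $\beta\in\mathbb R$ and symmetric matrices $Q=\Pi Q\Pi$. For the minimizing pair put $Z=B-\beta I-Q$. In the original variables, the first surface is

$$x=2\beta E+\tfrac12\lambda^2\beta|y|^2+\tfrac12\sum_{i,j}W_{ij}Z_{ij}y_iy_j+\sum_{i,j}Q_{ij}\big(p_ip_j+\tfrac12s_{ij}y_iy_j\big).\tag{3}$$

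### 2.3 Main results

**Theorem 1 (optimality).** *Let $n\ge2$ and $k\le m-1$. Then*

$$R_P(E)=C_PE+O(E^2)$$

*uniformly in $P$, and the excess of the surface (3) is also $C_PE+O(E^2)$. More generally, if the algorithm reaches stage $j$, then $R_P(E)$ and the excess of the $j$-th surface both equal*

$$\tfrac m2\langle u_jLu_j\rangle E^j+O(E^{j+1}).\tag{4}$$

*The coefficient is positive if the algorithm stops at that stage.*

**Theorem 2 (number of momenta).** *Let $n\ge3$. For an open dense set of pairs $(V_3,V_4)$, the matrix $B$ has simple eigenvalues and the following holds for every $P\ne\mathbb R^m$. If $P=e^\perp$ for an eigenvector $e$ of $B$, then $R_P(E)$ has exact order $E^2$. Otherwise it has exact order $E$.*

**Theorem 3 (the exact minimizer).** *Let $n\ge3$ and fix an integer $r\ge4$. For all small $E>0$, exactly one configuration space partition, up to null sets, has flux $\Phi_0(E)$. It is bounded by a $C^r$ disc $S_E$ of dimension $n-1$ with boundary on $\{V=E\}$. This disc is within $O(E^{3/2})$ of the surface (3) with $P=0$.*

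The flux over a configuration space hypersurface is a constant times $\int(E-V)^{m/2}dA$. Thus $S_E$ has least area in the Jacobi metric, just as the periodic orbit has least Jacobi length when $n=2$.

We say that a surface has *immediate recrossings* if there are trajectories that cross it in both directions within arbitrarily short times.

**Theorem 4 (rigidity).** *Let $n\ge3$.*

*(a) Take any smooth potential and any energy. A connected $C^3$ hypersurface $S\subset\{V<E\}$ without immediate recrossings lies in a hyperplane or a round sphere.*

*(b) For every smooth potential, the second-version torus of Katsanikas & Wiggins [2021a] has immediate recrossings for all sufficiently small radii.*

*(c) In Theorem 3, $R_0(E)=0$ if and only if $S_E$ lies in a hyperplane or a round sphere.*

## 3. The Algorithm for Hamiltonian Systems with Two Degrees of Freedom

For $m=1$ and $P=0$, formula (2) gives $\beta=B_{11}$ and $C_0=0$. The surface (3) is the parabola

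$$x=\frac{c_{11}}{\lambda^2(\lambda^2+4\omega_1^2)}\Big(2E+\tfrac12\lambda^2y^2\Big).$$

This is the Lyapunov periodic orbit to leading order, in agreement with the classical construction.

To see this for any $n$, write the center manifold as a graph $x=G(z)$, $p_x=G_1(z)$. The equation $\ddot x=-\partial_xV$ shows that the quadratic part of $G$ is $w=L^{-1}F_1$. Direct differentiation gives

$$L(y_iy_j)=s_{ij}y_iy_j-2p_ip_j,\qquad L(p_ip_j)=s_{ij}p_ip_j-2\omega_i^2\omega_j^2y_iy_j .\tag{5}$$

Since $F_1=\frac12\sum c_{ij}y_iy_j$, it follows that

$$w=\sum_{i,j}B_{ij}\big(p_ip_j+\tfrac12s_{ij}y_iy_j\big).\tag{6}$$

For $m=1$, conservation of energy eliminates $p_1^2$ from (6) and gives the parabola. For $m\ge2$ it eliminates only $|p_y|^2$, and (2) measures what remains.

## 4. The Algorithm for Hamiltonian Systems with Three Degrees of Freedom

### 4.1 The first version of the algorithm

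If the surface may depend on $p_1$, then (2) gives $C_P=\frac23W_{12}B_{12}^2$. A better choice is the momentum along an eigenvector of $B$, which lowers the excess to $O(E^2)$. By Theorem 2, for a generic potential no fixed bath momentum gives a smaller order.

### 4.2 The second version of the algorithm

For $P=0$,

$$C_0=\frac13\Big[\frac{W_{11}W_{22}}{W_{11}+W_{22}}(B_{11}-B_{22})^2+2W_{12}B_{12}^2\Big].$$

The diagonal terms can be read from periodic orbits, for any $n$. Suppose that no ratio $\omega_i/\omega_j$ with $i\ne j$ is an integer, so that all $m$ Lyapunov orbits exist. By (6), the $j$-th orbit passes through $y_j=0$ at $x=\xi_j=2EB_{jj}+O(E^{3/2})$. If $(c_{ij})$ is diagonal, Theorem 1 becomes

$$R_0(E)=\frac1{4nE}\sum_jW_{jj}(\xi_j-\bar\xi)^2+O(E^{3/2}),\qquad\bar\xi=\frac{\sum_jW_{jj}\xi_j}{\sum_jW_{jj}}.$$

To leading order, the best surface meets the $x$-axis at the weighted mean of the orbit positions. The unavoidable recrossing is proportional to their weighted variance.

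### 4.3 Application to an anharmonic Hamiltonian

Take the benchmark values $\lambda=1$, $(\omega_1,\omega_2)=(\sqrt2,1)$ of Katsanikas & Wiggins [2021a], and add $V_3=\frac12x(y_1^2+y_2^2)$. Then $B=\operatorname{diag}(\frac19,\frac15)$, $W_{11}=\frac95$, $W_{22}=\frac53$ and $\beta=\frac2{13}$. The surface (3) and its constant are

$$x=\frac{8E+y_1^2+3y_2^2}{26},\qquad C_0=\frac4{1755}.$$

By (11) and (12) below, the plane $x=0$ has excess $\langle wF_1\rangle E+O(E^2)=\frac{671}{4320}E+O(E^2)$. The curved surface therefore reduces the leading excess by a factor of about $68$, and no configuration space surface reduces it further.

## 5. The Algorithm for Hamiltonian Systems with $n$ Degrees of Freedom

We use the scaled variables and write $N$, $\Phi$ and $\Phi_P$ for scaled fluxes. On compact sets $V_\varepsilon$ is smooth in $\varepsilon$, including at $\varepsilon=0$.

### 5.1 Comparison of dividing surfaces

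Call a phase space function $f$ *admissible* if $f=x$ for $|x|\ge1$, and $f$ is sufficiently $C^4$-close to $x$ on a fixed compact neighbourhood of the part $|x|\le1$ of the energy surface. Let $\chi_f$ be the indicator function of $\{f>0\}$. Its flux is

$$\Phi(f)=\int\delta(f)\,(Xf)_+\,d\mu .$$

A graph $x=g(z)$ with small $g$ is represented by $f=x-\kappa(x)g(z)$. Here $\kappa$ is a fixed even cutoff that equals $1$ for $|x|\le\frac12$ and $0$ for $|x|\ge1$.

In the energy surface define

$$\Theta_f=\{Xf=0\},\quad\mu_1=\delta(Xf)\mu,\qquad\Gamma_f=\{f=Xf=0\},\quad\mu_2=\delta(f)\mu_1 .$$

Let $\zeta\in\Sigma$ be the radial projection of $z$. For $\varepsilon=0$ and $f=x$, these level sets are regular, $(f,\zeta)$ are coordinates on $\Theta_f$, and $X^2f=\lambda^2f$. So for small $\varepsilon$ and admissible $f$, the same coordinates work on $\Theta_f\cap\{|x|\le1\}$, and there

$$\partial_f(X^2f)\ge\lambda^2/2.\tag{7}$$

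For $|x|\ge1$, (1) shows that $X^2f$ has the sign of $f$.

For $\varepsilon=0$ and $f=x$ we have $\Phi=N_0:=\operatorname{vol}\{h\le1\}$. Also $\mu_2=\delta(h-1)dz$, which has mass $mN_0$.

The first lemma is a form of the variational principle of MacKay [1991].

**Lemma 1.** *For a smooth family $f_t$ of admissible functions,*

$$\frac d{dt}\Phi(f_t)=-\int_{\Gamma_{f_t}}(\partial_tf_t)\,X^2f_t\,d\mu_2 .$$

*Proof.* Let $A$ and $D$ be smooth approximations of $\delta$ and $(\cdot)_+$. Since $X$ preserves $\mu$, integration by parts gives

$$\frac d{dt}\int A(f)D(Xf)\,d\mu=\int\partial_tf\,\Big[A'(f)\big(D(Xf)-Xf\,D'(Xf)\big)-A(f)D''(Xf)X^2f\Big]d\mu .$$

First let $D\to(\cdot)_+$, so that $D(s)-sD'(s)\to0$ uniformly and $D''\to\delta$. Then let $A\to\delta$. The limits are locally uniform in $t$ because the level sets are regular. ∎

Now let $f$ have type $P$, with $k\le m-1$. Put $p^\perp=(p_x,(I-\Pi)p_y)\in\mathbb R^{n-k}$. Then $Xf=\alpha+b\cdot p^\perp$, where $\alpha$ and $b$ have type $P$ and $b$ is close to $(1,0,\dots,0)$. The fibre of $\Theta_f$ over $(q,\Pi p_y)$ is a round sphere in an affine hyperplane. Its center is $-\alpha b/|b|^2$, and its squared radius is

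$$\varrho=2(1-V_\varepsilon)-|\Pi p_y|^2-\alpha^2/|b|^2 .$$

The measure $\mu_1$ is uniform on these fibres. Let $\bar a_f$ be the fibre mean of $X^2f$.

The function $X^2f$ is a quadratic polynomial in $p^\perp$. Its mean is its value at the center, plus $\varrho/(n-k-1)$ times the trace of its quadratic part on $b^\perp$. Hence $\bar a_f$ is a smooth function of $\varepsilon$, $(q,\Pi p_y)$ and the 2-jet of $f$. It equals $\lambda^2x$ when $\varepsilon=0$ and $f=x$. So $\bar a_f$ also satisfies (7), and it has the sign of $f$ for $|x|\ge1$.

The next lemma adapts the calibration method of minimal surface theory. It is the source of our global lower bounds.

**Lemma 2.** *There is a constant $C$ such that the following hold for small $\varepsilon$ and admissible $f$.*

*(i) $0\le\Phi(f)-N\le C\sup_{\Gamma_f}|X^2f|^2$.*

*(ii) If $f$ has type $P$ and $k\le m-1$, then $0\le\Phi(f)-\Phi_P\le C\sup_{\Gamma_f}|\bar a_f|^2$.*

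*(iii) If $f$ depends only on $q$ and $\bar a_f=0$ on $\Gamma_f$, then $\chi_f$ is the unique minimizer for $P=0$.*

*Proof. Step 1.* We show that

$$\Phi(\chi)\ge\Phi(f)+\int_{\Theta_f}(\chi_f-\chi)\,X^2f\,d\mu_1\tag{8}$$

in two cases: when $\chi=\chi_{f'}$ with $f'$ admissible, and when $\chi$ and $f$ both have type $P$ with $k\le m-1$.

Let $\sigma$ be a smooth monotone approximation of the sign function. In the definition of $\Phi(\chi)$ take $\varphi=-\sigma(Xf)$, cut off in collars of the two ends on which $\chi=\chi_f$ is constant. This gives

$$2\Phi(\chi)\ge\int\delta(f)\,Xf\,\sigma(Xf)\,d\mu+\int\sigma'(t)I(t)\,dt,\qquad I(t)=\int(\chi_f-\chi)X^2f\,\delta(Xf-t)\,d\mu .$$

The first term tends to $2\Phi(f)$ and $\sigma'$ tends to $2\delta$. So (8) follows if $I$ is continuous at $0$.

In the first case, continuity holds because $\{f=0\}$ and $\{f'=0\}$ are transverse to $\Theta_f$.

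In the second case, integrate over $p^\perp$ first. Then $I(t)$ is the integral over $(q,\Pi p_y)$ of $\chi_f-\chi$, times a continuous factor, times $(\varrho_t)_+^{(n-k-3)/2}$. Here $\varrho_t$ is $\varrho$ with $\alpha$ replaced by $\alpha-t$. The exponent is at least $-\frac12$, and $0$ is a regular value of $\varrho$. So this weight is continuous in $t$ as an element of $L^1$, and (8) follows. In this case we may also replace $X^2f$ by $\bar a_f$ in (8).

*Step 2.* Let $a$ denote $X^2f$ or $\bar a_f$, and let $d=\sup_{\Gamma_f}|a|$. The difference $\chi_f-\chi$ is zero or has the sign of $f$. By (7), the product $(\chi_f-\chi)a$ can be negative only where $|f|\le2d/\lambda^2$, and it is at least $-d$. So the integral in (8) is at least $-Cd^2$. This proves (ii).

If $d=0$, the integrand is $|\chi_f-\chi||\bar a_f|$, and $\bar a_f\ne0$ wherever $f\ne0$. For $P=0$, the projection of $\mu_1$ has positive density on $\{V_\varepsilon<1\}$. This proves (iii).

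*Step 3.* Let $f_*$ represent the graph $x=G(\varepsilon z)/\varepsilon$, where $G$ comes from a $C^5$ center manifold. This is the surface of Toller et al. [1985]. Its equator is connected and contains the NHIM, which is a closed manifold of the same dimension. So the two coincide, and $X^2f_*=0$ on $\Gamma_{f_*}$. By (7) and (1), $X^2f_*$ has the sign of $f_*$ on all of $\Theta_{f_*}$.

Consequently $Xf_*$ stays positive, in both time directions, on a trajectory that crosses $\{f_*=0\}$ forwards. Such a trajectory cannot remain in the bottleneck, since on its limit set we would have $Xf_*=X^2f_*=0\ne f_*$. It is therefore reactive and crosses once. Every reactive trajectory crosses forwards, so $\Phi(f_*)=N$.

Steps 1 and 2 with $f'=f_*$ now give the upper bound in (i). The lower bound holds because every reactive trajectory crosses $\{f=0\}$. ∎

### 5.2 First version: surfaces that use $k$ momenta

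This subsection includes the case $k=0$.

**Lemma 3.** *Let $g=\sum_{i=1}^j\varepsilon^ig_i$, where each $g_i$ is a polynomial with $g_i(-z)=(-1)^{i+1}g_i(z)$. Let $f$ represent $x=g$.*

*The coefficient of $\varepsilon^j$ in $X^2f|_{\Gamma_f}$ is $Lg_j-F_j$. Here $F_j$ is a polynomial with the parity of $g_j$, and $F_j-\partial_xV_{j+2}(0,y)$ depends only on $g_1,\dots,g_{j-1}$ and the Taylor terms of $V$ of degree at most $j+1$. The lower coefficients do not depend on $g_j$. Moreover, $\Phi(f)$ is a smooth even function of $\varepsilon$.*

*Proof.* On $\Gamma_f$ we have $z=t\zeta$, $x=g$ and $p_x=Xg$. The energy equation reads $t^2+O(\varepsilon)=1$, and its Taylor coefficients in $\varepsilon$ are polynomials in $(t,\zeta)$. Its $t$-derivative at $(\varepsilon,t)=(0,1)$ is $2$. So $t$ is smooth, with Taylor coefficients that are polynomials in $\zeta$.

The same then holds for

$$X^2f=\lambda^2g-X^2g-\varepsilon\,\partial_xV_3-\varepsilon^2\partial_xV_4-\cdots .$$

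Every term here contains a factor $\varepsilon$. Therefore $g_j$ and $V_{j+2}$ first enter at order $\varepsilon^j$, through $Lg_j-\partial_xV_{j+2}(0,y)$.

Finally, $(\varepsilon,q,p)\mapsto(-\varepsilon,-q,-p)$ preserves $H$ and changes the sign of $f$. This gives the parity of $F_j$ and the evenness of $\Phi(f)$. The flux is smooth because it integrates a smooth density over a smoothly varying hemisphere. ∎

Step 3 of the algorithm is solvable. Let $\mathcal P$ be the space of restrictions to $\Sigma$ of polynomials in $(y,\Pi p_y)$ that have the parity of $F_j$ and degree at most $\deg F_j$. The form

$$\langle uLv\rangle=\lambda^2\langle uv\rangle+\langle X_0u\,X_0v\rangle\tag{9}$$

is positive definite. So exactly one $g_j\in\mathcal P$ makes $Lg_j-F_j$ orthogonal to $\mathcal P$.

The operator $\mathbb E_P$ preserves parity and does not raise degree. Indeed, it annihilates monomials of odd degree in $(I-\Pi)p_y$, and it sends one of degree $2i$ to a multiple of $(2-\sum_l\omega_l^2y_l^2-|\Pi p_y|^2)^i$. Thus $\mathbb E_P(Lg_j-F_j)$ lies in $\mathcal P$ and is orthogonal to $\mathcal P$, so it vanishes.

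**Proof of Theorem 1.** Write $u=u_j$. For $0\le t\le1$, let $f_t$ represent the graph

$$x=\sum_{i\le j}\varepsilon^ig_i+(1-t)\varepsilon^ju .$$

Then $f_1$ is the surface produced by the algorithm. Since $u_1,\dots,u_{j-1}$ vanish on $\Sigma$ and $X_0$ is tangent to $\Sigma$, Lemma 3 gives

$$X^2f_t|_{\Gamma_{f_t}}=-t\varepsilon^jLu(\zeta)+O(\varepsilon^{j+1}).\tag{10}$$

*The excess of $f_1$.* By Lemma 2(i), $N=\Phi(f_0)+O(\varepsilon^{2j+2})$. In particular $N=N_0+O(\varepsilon^2)$. By Lemma 1 and (10),

$$\Phi(f_1)-\Phi(f_0)=\tfrac12mN_0\langle uLu\rangle\varepsilon^{2j}+O(\varepsilon^{2j+1}).$$

The left side is smooth and even in $\varepsilon$, so the error is $O(\varepsilon^{2j+2})$. Hence

$$\Phi(f_1)/N-1=\tfrac m2\langle uLu\rangle\varepsilon^{2j}+O(\varepsilon^{2j+2}).\tag{11}$$

So far we have not used the choice of $g_j$ in step 3. Thus (11) also applies to the plane $x=0$, with $j=1$ and $u=w$.

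*No surface of type $P$ does better.* A fibre of $\Gamma_{f_1}$ has center $O(\varepsilon)$, and its hyperplane is tilted by $O(\varepsilon)$ from $\{p_x=0\}$. So an isometry that moves points by $O(\varepsilon)$ carries it to the sphere $\{p_x=0,\ |(I-\Pi)p_y|^2=\varrho\}$ over the same $(y,\Pi p_y)$. A dilation of $z$ by $1+O(\varepsilon)$ carries that sphere to a fibre of $\Sigma$.

Step 3 says that $Lu$ has mean zero on each fibre of $\Sigma$. So (10) gives $\bar a_{f_1}=O(\varepsilon^{j+1})$ on $\Gamma_{f_1}$. By Lemma 2(ii), $\Phi_P=\Phi(f_1)+O(\varepsilon^{2j+2})$. This proves (4), and (9) gives the positivity.

*The first stage.* Put $T_{ij}=W_{ij}Z_{ij}$. The normal equations of (2) are $\operatorname{tr}T=0$ and $\Pi T\Pi=0$. Define

$$u=\sum_{i,j}Z_{ij}\Big(p_ip_j+\frac{2\omega_i^2\omega_j^2}{s_{ij}}y_iy_j\Big).$$

By (5), $Lu=\sum T_{ij}p_ip_j$. The $P$-block of $T$ vanishes, its mixed terms have zero fibre mean, and its $P^\perp$-block is traceless. Hence $\mathbb E_PLu=0$.

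By (6), the restriction of $w-u$ to $\Sigma$ is the right side of (3) with $E=1$, which has type $P$. Therefore $g_1=w-u$ and $u_1=u$ on $\Sigma$.

For quadratic forms $A$ and $A'$ on the sphere of radius $\sqrt2$ in $\mathbb R^{2m}$,

$$\langle AA'\rangle=\frac{\operatorname{tr}A\,\operatorname{tr}A'+2\operatorname{tr}(AA')}{m(m+1)}.\tag{12}$$

This gives $\frac m2\langle uLu\rangle=\frac1n\operatorname{tr}(ZT)=C_P$. The coefficients of $g_1$ and $u_1$ are bounded as $P$ varies, so the estimates are uniform in $P$. ∎

**Proof of Theorem 2.** By (2), $C_P=0$ exactly when $P^\perp$ lies in an eigenspace of $B$. As $V_3$ varies, $B$ ranges over all symmetric matrices, so it has simple eigenvalues for an open dense set of $V_3$. Then $C_P>0$ unless $P=e^\perp$ with $e$ an eigenvector.

Fix $V_3$ and one of these $m$ subspaces. By Lemma 3, $u_2$ is an affine function of the cubic form $K(y)=\partial_xV_4(0,y)$. It also depends continuously on $V_3$. So it suffices to show that this affine function is not constant.

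If it were constant, $L^{-1}K$ would have type $P$ on $\Sigma$ for every cubic form $K$. We have

$$L^{-1}K=\frac1{2\lambda}\int_{\mathbb R}e^{-\lambda|t|}K(y(t))\,dt,\qquad y_i(t)=y_i\cos\omega_it+\frac{p_i}{\omega_i}\sin\omega_it .$$

This is a cubic in $y$ plus a quadratic form $A_y$ in $p_y$ whose coefficients are linear in $y$. Type $P$ implies invariance under the reflection of $p_y$ in $e^\perp$. So $e$ would be an eigenvector of every $A_y$.

For $a,b>0$,

$$\frac1{2\lambda}\int_{\mathbb R}e^{-\lambda|t|}\sin at\,\sin bt\,dt=\frac12\Big[\frac1{\lambda^2+(a-b)^2}-\frac1{\lambda^2+(a+b)^2}\Big]>0 .$$

For $K=y_i^3$, the choice $(a,b)=(2\omega_i,\omega_i)$ shows that $A_y$ is a positive multiple of $y_ip_i^2$. Since this holds for every $i$, the vector $e$ must lie along a coordinate axis, say the first.

For $K=y_1^2y_2$, the choice $(a,b)=(2\omega_1,\omega_2)$ shows that the coefficient of $y_1p_1p_2$ is positive. So $e$ is not an eigenvector of $A_y$ at $y=(1,0,\dots,0)$, a contradiction. ∎

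### 5.3 Second version: the exact minimizer in configuration space

Let $m\ge2$, $\rho(\eta)=1-\frac12\sum\omega_i^2\eta_i^2$ and $D=\{\rho>0\}\subset\mathbb R^m$. Write $\|\cdot\|_s$ for the norm of $H^s(D)$, and put

$$Y=\nabla\rho\cdot\nabla,\qquad A_\tau=\rho\Delta+\tau Y,\qquad\Lambda=\lambda^2-\tfrac2mA_{m/2}.$$

On functions of $y$ we have $\Lambda=\mathbb E_0L$. Let $\mathcal K^s$ be the Banach space of $v\in H^{s+1}$ with $\rho v\in H^{s+2}$, with norm $\|v\|_{s+1}+\|\rho v\|_{s+2}$.

The operator $\Lambda$ degenerates on $\partial D$. The regularity theory of such operators goes back to Baouendi & Goulaouic [1969]. We prove the statement that we need.

**Lemma 4.** *For integers $s>m/2+1$, the map $\Lambda:\mathcal K^s\to H^s(D)$ is an isomorphism.*

*Proof.* We first show, for all integers $s\ge0$ and $v\in C^\infty(\bar D)$, that

$$\|v\|_{\mathcal K^s}\le C(\|A_{m/2}v\|_s+\|v\|_0).\tag{13}$$

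The function $\rho v$ vanishes on $\partial D$, and $\Delta(\rho v)-A_{m/2}v$ is of first order in $v$. By regularity for the Dirichlet problem, it is enough to bound $\|v\|_{s+1}$.

*The case $s=0$.* Integration by parts gives

$$\int A_\tau v\,Yv=(\tau-1)\int(Yv)^2+\tfrac12\int|\nabla\rho|^2|\nabla v|^2+\int\rho\Big(\tfrac12\Delta\rho\,|\nabla v|^2-D^2\rho(\nabla v,\nabla v)\Big),$$

$$\int\rho|\nabla v|^2=-\int v\big(A_\tau v-(\tau-1)Yv\big).$$

Since $\rho+|\nabla\rho|^2$ is positive on $\bar D$, these identities imply, for each $\tau\ge1$,

$$\|v\|_1\le C(\|A_\tau v\|_0+\|v\|_0).\tag{14}$$

*The step from $s-1$ to $s$.* The fields $J_{ab}=\partial_a\rho\,\partial_b-\partial_b\rho\,\partial_a$ annihilate $\rho$. Together with $Y$ they span the tangent space at every $\eta\ne0$. Put $\Omega=\sum_{a<b}J_{ab}^2$. Up to first-order terms, $|\nabla\rho|^2\Delta=Y^2+\Omega$. Hence, modulo operators of the form $\rho\cdot(\text{order }2)+(\text{order }1)$,

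$$J_{ab}A_\tau\equiv A_\tau J_{ab},\qquad YA_\tau\equiv A_{\tau+1}Y+\Omega .$$

If $J$ is a product of $s-i$ of the fields $J_{ab}$, iteration gives

$$JY^iA_\tau=A_{\tau+i}JY^i+i\,\Omega JY^{i-1}+\mathcal R .$$

Here $\mathcal R=\rho\cdot(\text{order }s+1)+(\text{order }s)$, so $\|\mathcal Rv\|_0\le C\|v\|_{\mathcal K^{s-1}}$.

Take $\tau=m/2$ and apply (14) to $JY^iv$, with parameter $\tau+i$. The term containing $\Omega$ is absent when $i=0$. For $i\ge1$ it is bounded by the norms $\|J_{ab}JY^{i-1}v\|_1$, which have the same form with one fewer factor $Y$. Induction on $i$ gives

$$\|JY^iv\|_1\le C(\|A_{m/2}v\|_s+\|v\|_{\mathcal K^{s-1}}).$$

These quantities control the derivatives of order $s+1$ away from $\eta=0$. Near $\eta=0$ the operator is elliptic, and interior estimates apply. This proves (13).

*Conclusion.* For $s>m/2+1$ we have $\mathcal K^s\subset C^2(\bar D)$. The identity

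$$\int\rho^{m/2-1}v\,\Lambda v=\int\Big(\lambda^2\rho^{m/2-1}v^2+\tfrac2m\rho^{m/2}|\nabla v|^2\Big)$$

shows that $\Lambda$ is injective. Interpolation in (13) gives $\|v\|_{\mathcal K^s}\le C(\|\Lambda v\|_s+\|v\|_0)$ for smooth $v$. Compactness of $\mathcal K^s\subset L^2$ and injectivity remove the last term.

The operator $\Lambda$ maps the polynomials of degree at most $d$ into themselves injectively, and hence onto themselves. Polynomials are dense in $H^s(D)$, so the estimate implies that $\Lambda$ is onto. ∎

**Proof of Theorem 3.** We first fix the boundary. Choose coordinates $(x,\eta)$, smooth in $\varepsilon$, in which $\{|x|\le1,\ V_\varepsilon\le1\}$ becomes $[-1,1]\times\bar D$. For $\varepsilon=0$ take $\eta=y/\sqrt{1+\lambda^2x^2/2}$. For small $\varepsilon$, follow this by a radial stretch supported near the boundary. Then $1-V_\varepsilon$ is a smooth positive multiple of $\rho(\eta)$.

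Take an integer $s>m/2+r$ and a small $v\in\mathcal K^s$, extended beyond $D$ by a bounded extension operator. The function $f=x-\kappa(x)v(\eta)$ is admissible and depends only on $q$. Its fibre mean is

$$\bar a_f=\frac{2(1-V_\varepsilon)}m\Big(\Delta f-\frac{D^2f(\nabla f,\nabla f)}{|\nabla f|^2}\Big)-\nabla V_\varepsilon\cdot\nabla f ,$$

with derivatives taken in $q$. Its restriction to $x=v(\eta)$ has the form

$$\mathcal G(\varepsilon,v)=\rho\sum_{i,j}a^{ij}(\varepsilon,\eta,v,\nabla v)\,\partial_i\partial_jv+a^0(\varepsilon,\eta,v,\nabla v),$$

with smooth coefficients.

The functions $v$, $\nabla v$ and $\rho\,\partial_i\partial_jv$ lie in the algebra $H^s$. So $\mathcal G$ is a smooth map from a neighbourhood of $0$ in $\mathbb R\times\mathcal K^s$ to $H^s$. It satisfies

$$\mathcal G(0,0)=0,\qquad D_v\mathcal G(0,0)=\Lambda,\qquad\partial_\varepsilon\mathcal G(0,0)=-F_1 .$$

Lemma 4 and the implicit function theorem give a solution of $\mathcal G=0$ with

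$$v_\varepsilon=\varepsilon\Lambda^{-1}F_1+O(\varepsilon^2)=\varepsilon g_1+O(\varepsilon^2)\quad\text{in }C^r(\bar D).$$

By Lemma 2(iii), its graph is the unique minimizer among all configuration space partitions. Undoing the scaling gives $S_E$ and the distance $O(E^{3/2})$. ∎

### 5.4 The no-recrossing property

Part (a) of Theorem 4 is the dynamical form of a classical fact: totally geodesic hypersurfaces of a conformally flat metric are totally umbilic.

**Proof of Theorem 4.** (a) Write $S=\{f(q)=0\}$ locally. Let $p$ be tangent to $S$ at $q$, with $|p|^2=2(E-V(q))$. Then $Xf=0$ and

$$X^2f=D^2f(p,p)-\nabla V\cdot\nabla f .$$

If this number is nonzero, $f$ has a nondegenerate extremum with value $0$ along the trajectory. Move the initial point slightly within the energy surface, so that $f$ takes the sign opposite to that of $X^2f$. This produces two opposite crossings that are arbitrarily close in time.

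So $X^2f=0$ for all such $p$, and $D^2f(p,p)$ does not depend on the tangent direction. Thus $S$ is totally umbilic. A connected totally umbilic hypersurface of dimension at least two lies in a hyperplane or a round sphere.

(b) Let $\gamma$ be the projection of the periodic orbit to configuration space. The torus is

$$q(t,\theta)=\gamma(t)+r_0\sum_{j=3}^n(\cos\theta_j\,e_2+\sin\theta_j\,e_j),$$

where $r_0$ is its radius. The construction assumes that $(\gamma_1,\gamma_2)$ traces a closed loop. So we can choose a short interval of $t$ on which $\dot\gamma_1\ne0$, and a small open set of $\theta$ on which every $\cos\theta_j\ne0$. For small $r_0$ this patch is a hypersurface in $\{V<E\}$.

Suppose that the patch satisfies $a|q|^2+b\cdot q+d=0$ with $(a,b)\ne0$. As $j$ and $\theta$ vary, the vectors $\partial_{\theta_j}q$ span $e_1^\perp$.

- If $a=0$, then $b$ is orthogonal to $e_1^\perp$ and to $\dot\gamma$. So $b=0$.
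- If $a\ne0$, differentiation in $t$ and $\theta_j$ gives $\dot\gamma\cdot\partial_{\theta_j}q=0$, so $\dot\gamma$ is parallel to $e_1$. Differentiation in $t$ alone then gives $2a\gamma_1+b_1=0$, so $\gamma_1$ is constant.

Both cases are contradictions. By (a), the patch has immediate recrossings.

(c) Let $f$ represent $S_E$. If $\Phi(f)=N$, then $f$ minimizes the flux among all admissible functions. By Lemma 1, $X^2f=0$ on $\Gamma_f$, so $S_E$ is totally umbilic as in (a).

Conversely, if $S_E$ is totally umbilic, then $X^2f$ is constant on the fibres of $\Gamma_f$. It therefore equals $\bar a_f=0$ there, and Lemma 2(i) gives $\Phi(f)=N$. ∎

## 6. Conclusions

We have constructed dividing surfaces for anharmonic systems with $n$ degrees of freedom without computing the NHIM, and proved that they are optimal among surfaces that use the same variables. We close with the following remarks.

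1. The least-flux disc $S_E$ generalizes the periodic orbit dividing surface. It exists and is unique near every nondegenerate index-one saddle.
2. Formula (3) needs only second and third derivatives of the potential. It attains the least excess $C_PE+O(E^2)$.
3. When the cubic coupling matrix is diagonal, the best configuration space surface averages all $n-1$ Lyapunov orbits, and its leading error is a weighted variance of their positions.
4. For generic potentials, at most $n-3$ bath momenta leave an excess of order $E$. A good choice of $n-2$ leaves order $E^2$. Exactness requires all $n-1$.
5. For $n\ge3$, only hyperplanes and round spheres in configuration space can avoid recrossing. This holds at every energy and excludes the second-version tori.
6. Theorems 1–3 concern energies near the saddle and a constant mass matrix. They do not cover magnetic terms or surfaces that depend explicitly on $p_x$.
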